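# Closed geodesics in the directed landscape via Hall–Littlewood measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study last passage percolation along closed paths, that is, with a periodic boundary condition in time. In the directed landscape we compute the law of the longest closed path in a linear potential. This gives an exact formula for the maximum of the diagonal of the Airy sheet minus a linear function. The same law governs Ulam's problem on a cone, and the first row of a Hall–Littlewood Plancherel measure whose parameter tends to 1. We then treat optimal families of arbitrarily many disjoint closed paths. In a linear potential of any slope, an exponential moment of their total weight equals the Tracy–Widom GUE distribution function. In a constant potential, their density is twice the square of the Hastings–McLeod solution of Painlevé II.

## 1 Introduction and main results

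**Background.** The Tracy–Widom laws of Ulam's problem and its symmetrized versions [BDJ, BR] change when the underlying surface changes. Betea and Bouttier [BB] found a one-parameter deformation for the periodic Schur process, which corresponds to last passage percolation (LPP) along a cylinder. Betea, Bouttier, Nejjar and Vuletić [BBNV] found pfaffian deformations for LPP along a strip with two reflecting sides. Exact laws are also known for growth from general initial data on the line [MQR] and on a ring [BLL].

In all these problems the optimal path has two ends, which are fixed or weighted separately. In the scaling limit on the line, this means computing the law of $\sup_{x,y}(f(x)+\mathcal S(x,y)+g(y))$, where $\mathcal S$ is the Airy sheet of Dauvergne, Ortmann and Virág [DOV]. A *closed* path requires the constraint $x=y$, which is not of this form. Shift invariance [BGW] describes $\mathcal S$ in directions where geodesics cross, and so does not apply to the diagonal. The representations of $\mathcal S$ by the Airy line ensemble [DOV, DS] are variational. To our knowledge no exact law has been obtained for the maximum of the diagonal, nor for a positive density of closed geodesics. We obtain both by following paths that go *around* the cylinder.

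**Outline.** The main results are stated next. Section 2 relates closed paths to random partitions. Section 3 defines the new distribution functions and gives their finite-size versions. Section 4 contains the remaining proofs.

**Main results.** Let $\mathcal L$ be the directed landscape and $\mathcal S(x,y)=\mathcal L(x,0;y,1)$. The length $\|\pi\|$ of a continuous path $\pi:[0,1]\to\mathbb R$ is the infimum of $\sum_i\mathcal L(\pi(r_{i-1}),r_{i-1};\pi(r_i),r_i)$ over subdivisions of $[0,1]$. We call $\pi$ a *loop based at* $x$ if $\pi(0)=\pi(1)=x$. The longest such loop has length $\mathcal S(x,x)$.

The discrete counterpart is as follows. Fix $0<q<1$ and take a Poisson process of intensity $T^2/(1-q)$ in $(0,1]^2$. Call an increasing subsequence *narrow* if the ratio of its first abscissa to its last exceeds $q$. Gluing $(X,1)$ to $(qX,0)$ turns the square into a cone, and narrow subsequences are those lying on a closed increasing path that winds once around it. Let $\lambda_1$ be the length of the longest one. At $q=0$ this is Ulam's problem.

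**Theorem 1.1.** *Fix $\eta>0$, and let $F^\eta$ be defined by (3.1). For all $s\in\mathbb R$,*
$$\mathbb P\Big(\sup_{x\ge0}\big(\mathcal S(x,x)-2\eta x\big)\le s\Big)=F^\eta(s).$$
*Moreover, if $q=\exp(-\eta T^{-1/3})$, then*
$$\lim_{T\to\infty}\mathbb P\Big(\frac{\lambda_1-2T}{T^{1/3}}\le s\Big)=F^\eta(s).$$

As $\eta\to\infty$ the supremum decreases to $\mathcal S(0,0)$, so $F^\eta$ tends to the Tracy–Widom distribution $F_{\rm GUE}$.

Two loops are *disjoint* if they differ at every time in $(0,1)$. For an interval $J$ and a function $g$ on $J$, put
$$\mathcal D(J;g)=\sup_{\Gamma}\sum_{\pi\in\Gamma}\big(\|\pi\|-g(\pi(0))\big),$$
where $\Gamma$ runs over finite, possibly empty, families of disjoint loops based in $J$. Thus each loop pays the price $g$, and the number of loops is optimized too.

**Theorem 1.2.** *For all $\eta>0$ and $s\in\mathbb R$,*
$$\mathbb E\exp\Big(-\eta\,\mathcal D\big([0,\infty);\,s+2\eta x\big)\Big)=F_{\rm GUE}(s).$$

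The right side does not depend on $\eta$. The limit $\eta\to\infty$ recovers the law of $\mathcal S(0,0)$, while the limit $\eta\to0$ solves the homogeneous problem. Let $u$ be the Hastings–McLeod solution of $u''=su+2u^3$, so that $u\sim\mathrm{Ai}$ at $+\infty$ and $(\log F_{\rm GUE})''=-u^2$ [TW].

**Theorem 1.3.** *Fix $s\in\mathbb R$. Almost surely,*
$$\lim_{W\to\infty}\frac{\mathcal D([0,W];s)}{W}=2\,\frac{F_{\rm GUE}'(s)}{F_{\rm GUE}(s)}=2\int_s^\infty u(r)^2\,dr .$$
*Moreover, any families $\Gamma_W$ attaining $\mathcal D([0,W];s)$ up to $o(W)$ satisfy*
$$\lim_{W\to\infty}\frac{|\Gamma_W|}{W}=2u(s)^2 .$$

This gives the energy of disjoint closed geodesics at every density. As $s\to+\infty$ the loops are rare, with density asymptotic to $2\mathrm{Ai}(s)^2$. As $s\to-\infty$ their density is $\varrho\sim-s$, and their total length per unit width is asymptotic to $-\varrho^2/2$. A quadratic law of this kind was predicted for arrays of lines in random media by the replica method [Kar, EK].

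Our combinatorial input is the Greene theorem on the cylinder of Imamura, Mucciconi and Sasamoto [IMS]. We need the first *row* of a Hall–Littlewood measure, whereas the known KPZ asymptotics of [Dim] concern its first column. The proof of Theorem 1.2 uses the parameter independence of Macdonald observables exploited by Borodin [Bor]. Laws of large numbers for related discrete models, expressed by Toeplitz determinants or rectangular Schur functions, appear in [BCF, KLO].

## 2 A Hall–Littlewood interpretation

Consider a finite set of points with abscissas in $(0,1]$. A *chain* is a subset that can be listed with strictly increasing abscissas and weakly increasing ordinates. It is *narrow* if its abscissas lie in some *window* $(qX,X]$. Let $a_k$ be the maximal size of a union of $k$ narrow chains. The *shape* of the set is $\lambda=(a_k-a_{k-1})_{k\ge1}$. We use two random sets:

- the *planar model* of Section 1;
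- the *lines model*, consisting of independent Poisson processes of rate $\gamma/(1-q)$ on $(0,1]\times\{j\}$, for $1\le j\le N$.

We follow [Mac] for symmetric functions. Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the Hall–Littlewood functions with parameter $q$, where $b_\lambda=\prod_{i\ge1}(q;q)_{m_i(\lambda)}$. Let $Q'_\lambda$ be the image of $Q_\lambda$ under $p_r\mapsto p_r/(1-q^r)$. Then $\mathsf W_\lambda=\omega Q'_\lambda$ is the $q$-Whittaker function indexed by the conjugate partition $\lambda'$. The Plancherel specialization $pl_T$ sends $p_1$ to $T$ and all other $p_r$ to $0$.

**Theorem 2.1** ([IMS]). *Fix $M\ge1$. Give the cell $(v,j)$, where $v=i-cM$ with $1\le i,j\le M$ and $c\ge0$, the weight $q^cy_ix_j$. For a finite multiset of cells, let $a_k$ be the maximal size of a disjoint union of $k$ sequences of its elements, in each of which $v$ and $j$ increase strictly and $v$ varies by less than $M$. Then $\lambda=(a_k-a_{k-1})_{k\ge1}$ is a partition. The total weight of the multisets with a given $\lambda$ is $\mathsf W_\lambda(x)\mathsf W_\lambda(y)/b_\lambda$.*

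After reversing the order of the $j$'s, these sequences are the localized decreasing subsequences of [IMS]. The statement combines the Greene theorem of that paper with its weight-preserving bijection, which proves the $q$-Whittaker Cauchy identity.

**Proposition 2.2.** *In both models the shape is a partition, with law*
$$\mathbb P(\lambda)\propto Q'_\lambda(\rho)\,Q'_\lambda(\rho')/b_\lambda .$$
*Here $(\rho,\rho')=(pl_T,pl_T)$ in the planar model and $(\rho,\rho')=(pl_\gamma,1^N)$ in the lines model.*

*Proof.* Let $|\lambda|=m$. Let $f_\lambda$ be the coefficient of $x_1\cdots x_m$ in $Q'_\lambda$, which is the same as in $\mathsf W_\lambda$. Then $Q'_\lambda(pl_T)=T^mf_\lambda/m!$.

Let $X_1,\dots,X_m$ be independent and uniform on $(0,1]$. Write $X_a=q^{c_a}U_a$ with $U_a\in(q,1]$. The $c_a$ and $U_a$ are independent, $U_a$ is uniform, and $\mathbb P(c_a=c)=(1-q)q^c$. Suppose $U_1<\dots<U_m$ and $M\ge m$, and put $v_a=a-c_aM$. Then $X_a<X_b$ exactly when $v_a<v_b$, and $X_a>qX_b$ exactly when $v_a>v_b-M$. Taking the coefficient of $y_1\cdots y_m$ in Theorem 2.1 therefore gives
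$$\sum_{j_1,\dots,j_m}x_{j_1}\cdots x_{j_m}\,\mathbb P\big(\{(X_a,j_a)\}\text{ has strict shape }\lambda\big)=(1-q)^mf_\lambda\mathsf W_\lambda(x)/b_\lambda. \tag{2.1}$$
The *strict* shape is defined using only chains with strictly increasing ordinates.

Let $\lambda(X)$ be the shape of $\{(X_a,a)\}$. For $A\subset\{1,\dots,m-1\}$, let $\mathsf F_A$ be the sum of $x_{j_1}\cdots x_{j_m}$ over $j_1\le\dots\le j_m$ with $j_a<j_{a+1}$ for $a\in A$. Sort the points by ordinate, breaking ties by decreasing abscissa. This shows that the left side of (2.1) is
$$m!\,\mathbb E\big[\mathbf 1_{\lambda(X)=\lambda}\,\mathsf F_{\mathrm{Asc}(X)}\big],$$
where $\mathrm{Asc}(X)$ is the ascent set of $X$.

Breaking ties the other way gives the corresponding sum for the ordinary shape, with $\mathrm{Asc}(X)$ replaced by its complement. The linear map $\mathsf F_A\mapsto\mathsf F_{A^c}$ restricts to $\omega$ on symmetric functions. So (2.1) also holds for the ordinary shape, with $Q'_\lambda$ in place of $\mathsf W_\lambda$.

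Setting $x=1^N$ and averaging over a Poisson number $m$ of points gives the lines model. Taking the coefficient of $x_1\cdots x_m$ gives $m!\,\mathbb P(\lambda(X)=\lambda)=(1-q)^mf_\lambda^2/b_\lambda$, and hence the planar model. ∎

Since $\lambda$ is a partition,
$$D_n:=\max_{k\ge0}\,(a_k-nk)=\sum_j(\lambda_j-n)_+=\lambda'_{n+1}+\lambda'_{n+2}+\cdots .$$

**Proposition 2.3.** *In both models $\mathbb E\,q^{D_n}=\mathbb P(L\le n)$, where $L$ is the length of the longest chain in the window $(q,1]$.*

*Proof.* Take $M\ge n$ variables $x$, and let $\tau_i$ be the shift $x_i\mapsto qx_i$. The Macdonald operator
$$\mathcal A=\sum_{|I|=M-n}\ \prod_{i\in I,\,j\notin I}\frac{x_j}{x_j-x_i}\ \prod_{i\in I}\tau_i$$
satisfies $\mathcal A\mathsf W_\lambda=q^{D_n}\mathsf W_\lambda$ ([Mac, VI.3–4] at $t=0$). Apply it to the Cauchy identity
$$\sum_\lambda\mathsf W_\lambda(x)\mathsf W_\lambda(y)/b_\lambda=Z:=\prod_{i,j}(x_iy_j;q)_\infty^{-1}.$$
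Since $\tau_iZ/Z=\prod_j(1-x_iy_j)$, the ratio $\mathcal AZ/Z$ does not depend on $q$. Evaluating it at $q=0$ gives
$$Z^{-1}\sum_\lambda q^{D_n}\,\mathsf W_\lambda(x)\mathsf W_\lambda(y)/b_\lambda=\prod_{i,j}(1-x_iy_j)\sum_{\lambda_1\le n}s_{\lambda'}(x)s_{\lambda'}(y).$$
Let $M\to\infty$, apply $\omega$ in both alphabets, and specialize to $(\rho,\rho')$. The left side becomes $\mathbb E\,q^{D_n}$. The right side becomes $\mathbb P(L\le n)$, by the classical RSK correspondence. ∎

## 3 Definition of distribution functions

For $\eta>0$ and $k\ge1$, write $\alpha_{ab}=\zeta_a-\xi_b$ and set
$$K^\eta_k(\zeta,\xi)=\det\Big[\frac1{\alpha_{ab}}\Big]\det\Big[\frac1{\alpha_{ab}}+\frac1{\eta-\alpha_{ab}}\Big]\,\frac{\prod_{a,b}\big(1-\alpha_{ab}^2/\eta^2\big)}{\prod_{a<b}\big(1-\frac{(\zeta_a-\zeta_b)^2}{\eta^2}\big)\big(1-\frac{(\xi_a-\xi_b)^2}{\eta^2}\big)},$$
where indices run from $1$ to $k$. We define
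$$F^\eta(s)=1+\sum_{k\ge1}\frac{(-1)^k}{k!^2}\int\!\!\int K_k^\eta(\zeta,\xi)\prod_{a=1}^k\frac{e^{\zeta_a^3/3-s\zeta_a}}{e^{\xi_a^3/3-s\xi_a}}\,\frac{d\zeta_a\,d\xi_a}{(2\pi\mathrm i)^2}. \tag{3.1}$$
The contours are $\zeta_a\in\frac\eta4+\mathrm i\mathbb R$ and $\xi_a\in-\frac\eta4+\mathrm i\mathbb R$, oriented upwards.

We show below that $|K^\eta_k|\le(18/\eta^2)^k$ on these contours. Hence the series converges absolutely, $F^\eta$ is continuous, and
$$1-F^\eta(s)=O(e^{-\eta s/2})\qquad(s\to+\infty). \tag{3.2}$$
In terms of the Airy kernel, the term $k=1$ is $-\int_s^\infty K_{\rm Ai}(r,r)\,dr-\eta^{-1}K_{\rm Ai}(s,s)$.

For the finite-size version, write $t_{ab}=z_aw_b$ and set
$$\mathcal K_k(z,w)=\frac{1}{(1-q)^{2k}}\det\Big[\frac1{1-t_{ab}}\Big]\det\Big[\frac1{q-t_{ab}}-\frac1{1-t_{ab}}\Big]\frac{\prod_{a,b}(1-qt_{ab})(q-t_{ab})}{\prod_{a\ne b}(z_a-qz_b)(w_a-qw_b)} .$$

**Theorem 3.1.** *In the planar model, for every $n\ge1$,*
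$$\mathbb P(\lambda_1\le n)=1+\sum_{k\ge1}\frac{(-1)^k}{k!^2}\oint\!\!\oint\mathcal K_k(z,w)\prod_{a=1}^kG(z_a)G(w_a)\,\frac{dz_a\,dw_a}{(2\pi\mathrm i)^2},$$
*where $G(z)=z^ne^{T(1/z-z)}$ and all contours are the positively oriented circle of radius $q^{1/4}$.*

This is a $q$-deformation of the Borodin–Okounkov expansion [BO] for Ulam's problem.

## 4 Proofs

We first bound the kernel, then prove Theorem 3.1, and then Theorems 1.1–1.3 in order.

**A bound on the kernel.** The kernel contains of order $k^2$ factors, some of them larger than 1. We control them by an electrostatic inequality. Put $h=\log(1/q)$.

**Lemma 4.1.** *If $|z_a|=|w_a|=q^{1/4}$ for all $a$, then*
$$|\mathcal K_k(z,w)|\le\Big(\frac{2\sinh^2(h/2)}{(1-q)^2\sinh^2(h/6)}\Big)^k .$$

*Proof.* Write $z_a=q^{1/4}e^{\mathrm i\theta_a}$ and $w_a=q^{1/4}e^{-\mathrm i\phi_a}$, and let $\sigma_c(\theta)=|e^{c/2}-e^{-c/2+\mathrm i\theta}|$. Expand the second determinant by rows into $2^k$ terms, indexed by $c\in\{1,q\}^k$. Each is a Cauchy determinant:
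$$\det\Big[\frac1{c_a-z_aw_b}\Big]=\frac{\prod_{a<b}(c_bz_a-c_az_b)(w_a-w_b)}{\prod_{a,b}(c_a-z_aw_b)} .$$
So is the first determinant. The modulus of the resulting term of $(1-q)^{2k}\mathcal K_k$ is $q^k\prod_ac_a^{-1/2}\le1$ times
$$\prod_{\substack{a<b\\c_a=c_b}}\frac{\sigma_0^2}{\sigma_h^2}(\theta_a-\theta_b)\prod_{\substack{a<b\\c_a\ne c_b}}\frac{\sigma_0}{\sigma_h}(\theta_a-\theta_b)\prod_{a<b}\frac{\sigma_0^2}{\sigma_h^2}(\phi_a-\phi_b)\prod_{a,b}\frac{\sigma_{3h/2}}{\sigma_{h/2}}(\theta_a-\phi_b). \tag{4.1}$$

Since $\sigma_c^2=2\cosh c-2\cos\theta$, replacing $\sigma_0$ by $\sigma_{h/3}$ increases (4.1). Put $\kappa=\log(\sigma_h/\sigma_{h/3})$ and $\tilde\kappa=\log(\sigma_{3h/2}/\sigma_{h/2})$. Their Fourier coefficients are
$$\kappa_m=\tfrac12\int_{h/3}^he^{-|m|v}\,dv,\qquad \tilde\kappa_m=\tfrac12\int_{h/2}^{3h/2}e^{-|m|v}\,dv\le\tfrac32\kappa_m .$$
Let $U_m$ and $V_m$ be the sums of $e^{\mathrm im\theta_a}$ over $c_a=1$ and over $c_a=q$, and let $Y_m=\sum_ae^{\mathrm im\phi_a}$. The logarithm of (4.1) is at most
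$$2k\,\kappa(0)-\sum_{m\in\mathbb Z}\kappa_m\Big(|U_m|^2+|V_m|^2+\mathrm{Re}\,U_m\overline{V_m}+|Y_m|^2-\tfrac32|U_m+V_m||Y_m|\Big).$$
The first three terms in the bracket add up to at least $\frac34|U_m+V_m|^2$. Since $\frac32<\sqrt3$, the bracket is nonnegative. Finally, $e^{\kappa(0)}=\sinh(h/2)/\sinh(h/6)$. ∎

**Proof of Theorem 3.1.** The first step is a partial fraction summation, in the spirit of Macdonald's bounded Littlewood identity [Mac, III.5]. The second is a residue computation of the type used in [BC].

*Step 1: summation.* Let $x,y$ be generic alphabets of $M$ small variables. Put
$$\Pi(x;y)=\prod_{i,j}\frac{1-qx_iy_j}{1-x_iy_j}=\sum_\lambda P_\lambda(x)Q_\lambda(y).$$
Recall that $v_\lambda P_\lambda(x)$ is the sum over permutations of the variables of $x^\lambda\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}$. Here $v_\lambda=(1-q)^{-M}\prod_{i\ge0}(q;q)_{m_i(\lambda)}$, and $m_0$ counts zero parts. So before symmetrizing in $x$ and $y$ we must evaluate
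$$\sum_{n\ge\lambda_1\ge\dots\ge\lambda_M\ge0}b_\lambda v_\lambda^{-2}\prod_it_i^{\lambda_i},\qquad t_i=x_iy_i .$$

Put $d_0=n-\lambda_1$, $d_i=\lambda_i-\lambda_{i+1}$ and $d_M=\lambda_M$. Let $r_i=t_1\cdots t_i$, with $r_0=1$. The monomial is $\prod_ir_i^{d_i}$, and its coefficient depends only on the nonempty set $A=\{i:d_i>0\}$. For fixed $A$, partial fractions in the generating function over $n$ give
$$\sum_d\prod_{i\in A}r_i^{d_i}=\sum_{k\in A}r_k^{\,n}\prod_{i\in A\setminus\{k\}}\frac{r_i/r_k}{1-r_i/r_k}.$$

Collect the terms with a given $k$. Since $d_k>0$, the coefficient factorizes between the parts $\lambda_1,\dots,\lambda_k$ and the remaining parts. The sum over $A\ni k$ is thus $r_k^n$ times the product of the two rational functions with expansions
$$\sum_{\nu_1\ge\dots\ge\nu_k\ge0}v_\nu^{-2}\prod_{i\ge0}(q;q)_{m_i(\nu)}\prod_{a}t_{k+1-a}^{-\nu_a},\qquad\sum_{\mu_1\ge\dots\ge\mu_{M-k}\ge0}b_\mu v_\mu^{-2}\prod_at_{k+a}^{\mu_a}.$$

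Now symmetrize. The second factor is summed by the Cauchy identity. For the first, note that $\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}$ is unchanged when the variables are inverted and their order is reversed. We can therefore use the refined Cauchy identity of Kirillov–Noumi and Warnaar ([War]; see also [BW]). In $k$ variables, with $\Delta$ the Vandermonde product, it reads
$$\sum_\nu\prod_{i\ge0}(q;q)_{m_i(\nu)}P_\nu(z)P_\nu(w)=\mathcal I(z,w):=\frac{\prod_{a,b}(1-qz_aw_b)}{\Delta(z)\Delta(w)}\det\Big[\frac{1-q}{(1-z_aw_b)(1-qz_aw_b)}\Big].$$
Put $C_I(x)=\prod_{i\in I,\,j\notin I}\frac{x_i-qx_j}{x_i-x_j}$. We obtain
$$\frac1{\Pi(x;y)}\sum_{\lambda_1\le n}P_\lambda(x)Q_\lambda(y)=\sum_{k\ge0}\ \sum_{|I|=|J|=k}C_I(x)\,C_J(y)\,\Phi(x_I,y_J), \tag{4.2}$$
where
$$\Phi(z,w)=\prod_a(z_aw_a)^n\ \mathcal I(1/z,1/w)\,\frac{\Pi(z;w)}{\Pi(z;y)\,\Pi(x;w)} .$$
Clearing denominators gives
$$\mathcal I(1/z,1/w)=(-1)^k\prod_az_aw_a\ \frac{\prod_{a,b}(q-t_{ab})}{\Delta(z)\Delta(w)}\det\Big[\frac1{q-t_{ab}}-\frac1{1-t_{ab}}\Big].$$
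So $\Phi$ is symmetric in $z$ and in $w$, holomorphic in the unit polydisc, and divisible by $\prod_az_aw_a$.

*Step 2: residues.* Let $\varphi(z)$ be symmetric, holomorphic in the unit polydisc, and divisible by $z_1\cdots z_k$. If all $|x_i|<q^{1/4}$, then
$$\sum_{|I|=k}C_I(x)\varphi(x_I)=\frac1{k!}\oint\prod_{a\ne b}\frac{z_a-z_b}{z_a-qz_b}\ \varphi(z)\prod_a\frac{\Pi(x;1/z_a)\,dz_a}{2\pi\mathrm i\,(1-q)z_a}. \tag{4.3}$$
To see this, recall that the symmetrization of $\prod_{a<b}\frac{z_a-qz_b}{z_a-z_b}$ is $[k]_q!$. We may therefore replace $\frac1{k!}\prod_{a\neq b}$ by $\frac1{[k]_q!}\prod_{a>b}$.

Integrate over $z_1$ first. Its only poles inside the circle are the $x_i$. The residue at $x_i$ removes the $i$-th factor from each remaining $\Pi(x;1/z_a)$. Repeating this gives a sum over ordered $k$-tuples of distinct indices. Summing over the orderings of each set $I$ restores the factor $[k]_q!$, which proves (4.3).

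Apply (4.3) to both alphabets in (4.2), and use $\Delta(z)\Delta(w)/\prod_{a,b}(1-t_{ab})=\det[1/(1-t_{ab})]$. This gives the series of Theorem 3.1, with $G(z_a)G(w_a)$ replaced by
$$(z_aw_a)^n\,\frac{\Pi(x;1/z_a)\,\Pi(y;1/w_a)}{\Pi(y;z_a)\,\Pi(x;w_a)} .$$
By continuity the identity also holds for non-generic $x,y$.

*Step 3: specialization.* Take all $x_i=y_i=T/((1-q)M)$ and let $M\to\infty$. Then $\Pi(x;z)\to e^{Tz}$ locally uniformly, and Lemma 4.1 justifies passing to the limit in the series. The probabilities $P_\lambda(x)Q_\lambda(y)/\Pi(x;y)$ converge to those of Proposition 2.2. Scheffé's lemma finishes the proof. ∎

**Results on the directed landscape.** We use the following facts.

(L1) The law of $\mathcal L$ is invariant under spatial shifts, and $\mathcal S(0,0)$ has law $F_{\rm GUE}$ [DOV]. The shifts are mixing [BSS, Appendix B]. By [DOV, Corollary 10.7], there is an almost surely finite $C$ such that, for $0\le r<r'\le1$,
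$$\mathcal L(x,r;y,r')\le-\frac{(x-y)^2}{r'-r}+C\log^2(2+|x|+|y|).$$

(L2) For a planar Poisson process of intensity 1, let $d_T(x,y)$ be the length of the longest chain in $[2xT^{2/3},\,T+2yT^{2/3}]\times[0,T]$. Then
$$T^{-1/3}\big(d_T(x,y)-2T-2T^{2/3}(y-x)\big)\to\mathcal S(x,y)$$
in law, uniformly on compact sets [DV].

(L3) For weakly increasing $k$-tuples $\mathbf x,\mathbf y$, let $\mathcal S(\mathbf x,\mathbf y)$ be the maximal total length of $k$ disjoint paths from $(x_i,0)$ to $(y_i,1)$. Let $B_N(\mathbf x,\mathbf y)$ be the last passage value of $k$ disjoint paths across $N$ standard Brownian motions, the $i$-th path running from $2N^{-1/3}x_i$ to $1+2N^{-1/3}y_i$. Then
$$N^{1/6}\Big(B_N(\mathbf x,\mathbf y)-2k\sqrt N-2N^{1/6}\sum_i(y_i-x_i)\Big)\to\mathcal S(\mathbf x,\mathbf y)$$
in law, jointly in $k$ and uniformly on compact sets. The limit is continuous [DZ, Theorems 1.2–1.6].

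**Proof of Theorem 1.1.** Put $\varepsilon=T^{-1/3}$. We first show that
$$h/\varepsilon\to\eta\ \text{ and }\ \varepsilon(n-2T)\to s\quad\Longrightarrow\quad\mathbb P(\lambda_1\le n)\to F^\eta(s). \tag{4.4}$$

In Theorem 3.1 substitute $z_a=e^{-\varepsilon\zeta_a}$ and $w_a=e^{\varepsilon\xi_a}$. Then $\mathrm{Re}\,\zeta_a=-\mathrm{Re}\,\xi_a=c$, where $c=h/(4\varepsilon)\to\eta/4$. To first order,
$$1-t_{ab}\sim\varepsilon\alpha_{ab},\qquad q-t_{ab}\sim\varepsilon(\alpha_{ab}-\eta),\qquad1-qt_{ab}\sim\varepsilon(\alpha_{ab}+\eta),$$
$$z_a-qz_b\sim\varepsilon(\eta-\zeta_a+\zeta_b),\qquad w_a-qw_b\sim\varepsilon(\eta+\xi_a-\xi_b).$$
Hence $\varepsilon^{2k}\mathcal K_k\to K_k^\eta$ pointwise. Lemma 4.1 bounds $\varepsilon^{2k}|\mathcal K_k|$ by $(18/\eta^2+o(1))^k$, which also proves the bound stated in Section 3. Next,
$$zG(z)=\exp\big(2T\sinh(\varepsilon\zeta)-(n+1)\varepsilon\zeta\big)\to e^{\zeta^3/3-s\zeta}.$$
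For $\zeta=c+\mathrm iv$ with $|v|\le\pi/\varepsilon$, the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ gives $|zG(z)|\le Ce^{-4cv^2/\pi^2}$. The same holds for $w$, with $\zeta$ replaced by $-\xi$. Dominated convergence proves (4.4), and with it the second assertion of the theorem.

Now let $q=e^{-\eta\varepsilon}$. Map $(X,Y)$ to $\big((1-X)T/(1-q),\,(1-Y)T\big)$. The Poisson process acquires intensity 1, chains remain chains, and the windows become the intervals $[p,\,T+qp)$ with $p\ge0$. Write $p=2xT^{2/3}$.

Let $\Lambda_T(J)$ be the length of the longest chain in a window with $x\in J$, centred by $2T$ and divided by $T^{1/3}$. In the window $x$ the longest chain has length $d_T(x,qx)+O(1)$. Since $2T^{1/3}(q-1)x\to-2\eta x$, (L2) gives
$$\Lambda_T([0,R])\to\max_{0\le x\le R}\big(\mathcal S(x,x)-2\eta x\big)\quad\text{in law.}$$

The windows with $x\ge R$ are those contained in $(0,X_0]$, where $X_0=1-2R(1-q)\varepsilon$. After a horizontal dilation, this region is the planar model with parameter $T'=T\sqrt{X_0}$. Here $2T'=2T-(2\eta R+o(1))T^{1/3}$, so (4.4) gives
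$$\mathbb P\big(\Lambda_T([R,\infty))>s\big)\to1-F^\eta(s+2\eta R).$$
By (3.2) this tends to $0$ as $R\to\infty$. Thus $\Lambda_T([0,\infty))$ converges in law to $\sup_{x\ge0}(\mathcal S(x,x)-2\eta x)$. Comparing with (4.4) proves the first assertion. ∎

**Proof of Theorem 1.2.** We pass to the limit in Proposition 2.3 for the lines model. The next lemma converts unions of chains into disjoint paths.

**Lemma 4.2.** *Let $k\le N$. Let $p_1\le\dots\le p_k$ and $p'_1\le\dots\le p_k'$, with $p_i<p_i'$. Let $j_i:[p_i,p'_i)\to\{1,\dots,N\}$ be nondecreasing. Then there are nondecreasing functions $\tilde\jmath_i:[p_i,p'_i)\to\{1,\dots,N\}$, strictly decreasing in $i$ wherever defined, whose graphs cover those of the $j_i$.*

*Proof.* Extend each $j_i$ by $0$ on the left and by $N+1$ on the right, and take order statistics. This preserves the domains and the union of the graphs, so we may assume $j_1\ge\dots\ge j_k$.

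At a position $p$, the indices whose domain contains $p$ form an interval $[i_0,i_1]$. Put
$$\hat\jmath_i=\max_{i\le l\le i_1}(j_l+l-i),\qquad\tilde\jmath_i=\min(\hat\jmath_i,\,N-i+i_0).$$
These values lie in $\{1,\dots,N\}$ and decrease strictly in $i$. They are nondecreasing in $p$, because $i_0$, $i_1$ and the $j_l$ are.

Let $v$ be one of the values $j_l(p)$, and let $i$ be the largest index with $\tilde\jmath_i\ge v$; the index $i_0$ qualifies. Suppose $\tilde\jmath_i>v$. If $i=i_1$, then $j_i>v$. Otherwise $\hat\jmath_{i+1}<v$, and $\hat\jmath_i=\max(j_i,\hat\jmath_{i+1}+1)$ gives $j_i>v>j_{i+1}$. In both cases $v$ is not among the $j_l(p)$, a contradiction. So $\tilde\jmath_i=v$. ∎

*Step 1: finitely many loops.* In the lines model put $p=(1-X)/(1-q)$ and reverse the order of the lines. Each line then has rate $\gamma$, and the windows are $[p,\,1+qp)$. Write $p=2xN^{-1/3}$, and choose
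$$\delta=\sqrt\gamma\,N^{-1/6},\qquad1-q=\eta/\delta,\qquad n=\big\lfloor\gamma+2\sqrt{\gamma N}+s\delta\big\rfloor .$$

For a weakly increasing $k$-tuple $\mathbf x$, let $a(\mathbf x)$ be the maximal size of a union of $k$ chains, the $i$-th in the window $x_i$. By Lemma 4.2, for $k\le N$ this is the last passage value of $k$ disjoint paths across the $N$ counting functions, up to an error bounded in terms of $k$ and $N$.

Write the counting functions as $\gamma p+\sqrt\gamma\,B_j^\gamma(p)$. Their linear parts contribute exactly $k\gamma-2\eta\delta\sum_ix_i$. As $\gamma\to\infty$ the $B_j^\gamma$ converge to independent Brownian motions, and last passage values are continuous under locally uniform convergence. By (L3), we can therefore choose $\gamma=\gamma(N)$ growing so fast that $\delta\to\infty$ and
$$\frac{a(\mathbf x)-nk}{\delta}\to\mathcal S(\mathbf x,\mathbf x)-\sum_ig(x_i),\qquad g(x)=s+2\eta x, \tag{4.5}$$
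in law, jointly in $k$ and uniformly on compact sets. All limits below are along this sequence.

Let $D(J)$ be the supremum of the left side of (4.5) over $k\ge0$ and $\mathbf x\in J^k$. Let $D^K(J)$ be the same supremum restricted to $k\le K$, and define $\mathcal D^K(J;g)$ likewise. Then $D([0,\infty))=D_n/\delta$. By (4.5), $D^K([0,R])\to\mathcal D^K([0,R];g)$ in law.

*Step 2: the number of loops is tight.* The process $\mathcal S(x,x)$ is stationary and continuous, and $F_{\rm GUE}(s)>0$. So we can split $[0,R]$ into $m$ closed intervals $J_i$ such that
$$\mathbb P\big(\max_{x\in J_i}\mathcal S(x,x)\ge s\big)\le1-c$$
for some $c>0$.

Let $E_i$ be the increasing event that some window with $x\in J_i$ contains a chain of more than $n$ points. By (4.5), $\limsup\mathbb P(E_i)\le1-c$. The BK inequality for Poisson processes [vdB] bounds the probability of $K$ disjoint occurrences of $E_i$ by $\mathbb P(E_i)^K$.

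An optimal family of chains can be taken disjoint, with more than $n$ points in each chain. Hence
$$\limsup\mathbb P\big(D([0,R])\ne D^{mK}([0,R])\big)\le m(1-c)^K. \tag{4.6}$$
Letting $K\to\infty$ shows that $D([0,R])\to\mathcal D([0,R];g)$ in law.

*Step 3: distant loops.* As in the proof of Theorem 1.1, the windows with $x\ge R$ form a dilated copy of the lines model, with a smaller rate and the same $q$. Proposition 2.3 and (4.5) give, for each $R\ge0$,
$$\mathbb E\,q^{\,\delta D([R,\infty))}=\mathbb P\big(a(R)\le n\big)\to F_{\rm GUE}(s+2\eta R). \tag{4.7}$$
Since $q^\delta\to e^{-\eta}$, Markov's inequality shows that, for each $\beta>0$,
$$\limsup\mathbb P\big(D([R,\infty))>\beta\big)\le\frac{1-F_{\rm GUE}(s+2\eta R)}{1-e^{-\eta\beta}},$$
which tends to $0$ as $R\to\infty$. We also have
$$D([0,R])\le D([0,\infty))\le D([0,R])+D([R,\infty)).$$
Thus $D([0,\infty))\to\mathcal D([0,\infty);g)$ in law. Now (4.7) with $R=0$ is the theorem. ∎

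**Proof of Theorem 1.3.**

*Step 1: existence of the limit.* We have $D^{mK}\le mK\,D^1$. So (4.6) gives
$$\mathbb P\big(\mathcal D([0,R];g)>mK^2\big)\le m(1-c)^K+\mathbb P\big(\mathcal D^1([0,R];g)\ge K\big).$$
The last term decays exponentially in $K$, by Theorem 1.1 and (3.2). Hence $\mathcal D([0,R];s+2\eta x)$ is integrable for every $s$. So is $\mathcal D([0,1];s)\le\mathcal D([0,1];s-2\eta+2\eta x)$.

The variables $\mathcal D([a,b];s)$ are nonnegative, stationary and subadditive in the interval. By Kingman's theorem and (L1), $\mathcal D([0,W];s)/W$ converges almost surely to a finite constant $f(s)$. The function $f$ is nonincreasing and convex, hence continuous.

*Step 2: identification.* Fix $\beta>0$ and an integer $m$. Let $x_j=j\beta/(2\eta)$ and $I_j=[x_j,x_{j+1}]$. On $I_j$, the function $g(x)=s+2\eta x$ lies between $s+j\beta$ and $s+(j+1)\beta$. We let $\eta\to0$.

First, by subadditivity,
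$$\mathcal D([0,\infty);g)\le\sum_{j<m}\mathcal D(I_j;s+j\beta)+\mathcal D([x_m,\infty);g).$$
By stationarity and Step 1, $\eta\,\mathcal D(I_j;s+j\beta)\to\frac\beta2f(s+j\beta)$ in probability. Apply Theorem 1.2 to the left side and, after a shift, to the last term. This gives
$$F_{\rm GUE}(s)\ge\exp\Big(-\frac\beta2\sum_{j<m}f(s+j\beta)\Big)F_{\rm GUE}(s+m\beta). \tag{4.8}$$

For the converse, consider a loop based at $x$ that visits $y$. By (L1), its length is at most $-4(x-y)^2+2C\log^2(2+|x|+|y|)$. So every loop of length at least $s$ stays within $C'\log(2+|x|)$ of its base point, for an almost surely finite $C'$.

Let $I'_j$ be $I_j$ shortened by $\eta^{-1/2}$ at each end. For small $\eta$, loops of length at least $s$ based in different intervals $I'_j$, $j<m$, are disjoint. Shorter loops contribute negatively and can be discarded. Thus, almost surely, for all small $\eta$,
$$\mathcal D([0,\infty);g)\ge\sum_{j<m}\mathcal D\big(I'_j;s+(j+1)\beta\big).$$
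Theorem 1.2 now gives
$$F_{\rm GUE}(s)\le\exp\Big(-\frac\beta2\sum_{j<m}f\big(s+(j+1)\beta\big)\Big). \tag{4.9}$$

Let $m\to\infty$ and then $\beta\to0$ in (4.8) and (4.9). We obtain $F_{\rm GUE}(s)=\exp\big(-\frac12\int_s^\infty f\big)$. Differentiating gives $f=2F'_{\rm GUE}/F_{\rm GUE}=2\int_s^\infty u^2$.

*Step 3: the density.* Let $\Gamma_W$ be as in the theorem. Using it as a competitor at price $s+r$ gives, for every real $r$,
$$\mathcal D([0,W];s+r)\ge\mathcal D([0,W];s)-r|\Gamma_W|-o(W).$$
Divide by $W$, let $W\to\infty$, and then let $r\to0$ from both sides through rational values. This yields $|\Gamma_W|/W\to-f'(s)=2u(s)^2$. ∎
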